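\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\srev}{\textsc{SRev}}
\newcommand{\brev}{\textsc{BRev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{A Phase Transition for Nearly Optimal Simple Mechanisms\\ with Dependent Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how simple a nearly optimal mechanism can be when $n$ items are sold to an additive buyer whose values are drawn from a Markov Random Field (MRF). The known guarantees for simple mechanisms in this model lose at least a constant factor of the optimal revenue. We show that the loss can be made arbitrarily small throughout the high temperature regime, and that this fails as soon as the inverse temperature $\beta$ exceeds $1$.

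For every fixed $\beta<1$ and $\eps>0$, a menu with $n+O(1)$ options earns a $(1-\eps)$-fraction of the optimal revenue. It sells lotteries over $O(1)$ fixed packages and makes at most one further offer per item. The marginal distributions alone determine a list of $O(1)$ such menus that contains a nearly optimal one, and $O(1)$ samples of the buyer's type suffice to select it. The same holds for any bounded $\beta$ if the Glauber dynamics has spectral gap $\Omega(1/n)$. For every $\beta>1$ there is an $\eps>0$ for which the menu size must be $2^{\Omega(n)}$, the list must have length $2^{2^{\Omega(n)}}$, and $2^{\Omega(n)}$ samples are needed. In particular, no class of mechanisms with subexponential descriptions is nearly optimal above the threshold.
\end{abstract}

\section{Introduction}

Revenue-optimal mechanisms for several items can be very complicated, and a major aim of mechanism design is to learn how much is lost by using simple ones. For one buyer with \emph{independent} values, much is known. The better of selling the items separately ($\srev$) and selling the grand bundle ($\brev$) earns a constant fraction of the optimum~\cite{BILW14,RW15,CDW16}. Babaioff, Gonczarowski and Nisan~\cite{BGN17} asked whether a menu of polynomial size can earn $99\%$ of the optimum from an additive buyer. A recent preprint~\cite{Linear26} shows that linear size is enough.

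With arbitrary dependence, no menu of bounded size guarantees any positive fraction of the optimum, even for two items~\cite{BCKW15,HN19}. Cai and Oikonomou~\cite{CO21} proposed to interpolate between these extremes using \emph{Markov Random Fields (MRFs)}. They proved that $\max\{\srev,\brev\}$ is an $e^{O(\Delta)}$-approximation for an additive buyer, where $\Delta$ is the maximum weighted degree, and a constant approximation in the high temperature regime even for XOS buyers. Livanos, Patton and Singla~\cite{LPS24} improved the ratio to $O(1+\Delta)$ for all subadditive buyers.

These guarantees give up most of the revenue, however weak the dependence is. A better analysis cannot repair this, since $\max\{\srev,\brev\}$ can lose a factor of almost $2$ on independent items~\cite{Rub16}. \textbf{We ask how much dependence a seller can tolerate and still obtain almost all of the optimal revenue with a simple mechanism.}

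\subsection{Main Results and Techniques}

We consider one additive buyer and fix the allowed loss $\eps$. We measure simplicity in three ways. The \emph{menu size} is the number of options offered. The \emph{list size} is the number of candidate mechanisms that a seller who knows only the marginals must write down to be sure that one is nearly optimal. Its logarithm is the number of bits about the dependence that she needs. The \emph{sample size} is the number of draws from the joint distribution that she needs, again given the marginals.

\paragraph{Parameter I: Inverse Temperature $\beta$.} This is the largest total strength of the interactions between one item and all the others (Definition~\ref{def:mrf}). Independent values have $\beta=0$, and the high temperature regime is $\beta<1$.

\begin{quote}
\textbf{Result I:} For every $\beta<1$ and $\eps>0$, a $(1-\eps)$-fraction of the optimal revenue is attainable with menu size $n+O(1)$, list size $O(1)$ and sample size $O(1)$. The menu can be found in polynomial time.
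\end{quote}

The formal statements are Theorems~\ref{thm:main} and~\ref{thm:high}. The constants depend only on $\eps$ and $\beta$. The seller does not need to know the hypergraph or the potentials, and hyperedges and values may be arbitrarily large. The linear term is necessary even for independent items. A menu of size $m$ earns at most $m\cdot\brev$~\cite{HN19}, and $\srev/\brev$ approaches $n$ when item $i$ is worth $X^i$ with probability $X^{-i}$ and $0$ otherwise, for large $X$.

\begin{quote}
\textbf{Result II:} For every $\beta>1$ there is an $\eps>0$ such that a $(1-\eps)$-fraction of the optimal revenue requires menu size $2^{\Omega(n)}$, list size $2^{2^{\Omega(n)}}$ and sample size $2^{\Omega(n)}$.
\end{quote}

The bound on menu size already holds for an Ising model (Theorem~\ref{thm:ising}). The other two bounds use large hyperedges (Theorem~\ref{thm:low}). The bound on list size does not depend on any particular notion of simplicity. It rules out every class of mechanisms with descriptions of $2^{o(n)}$ bits, such as mechanisms computed by circuits of polynomial size. Thus $\beta=1$, which appears in~\cite{CO21} as the limit of a sufficient condition, is a true threshold for revenue maximization.

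\paragraph{Parameter II: Spectral Gap $\gamma$.} Many MRFs with $\beta>1$ still mix rapidly, in the sense that their Glauber dynamics has spectral gap $\gamma=\Omega(1/n)$. Our positive result covers them as well.

\begin{quote}
\textbf{Result III:} Result I holds whenever $\beta=O(1)$ and $\gamma=\Omega(1/n)$. If the bound on $\beta$ is replaced by a bound on $\Delta$, then no polynomial of fixed degree bounds the menu size or the sample size for all $\eps$.
\end{quote}

See Theorems~\ref{thm:main} and~\ref{thm:middle}. Bounded $\Delta$ and $\gamma=\Omega(1/n)$ are the assumptions of the XOS theorem of~\cite{CO21}. Result III shows that they are too weak to preserve the linear bound known for independent items. Table~\ref{tab} summarizes our results.

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\toprule
Dependence & Menu size & List size & Sample size\\
\midrule
$\beta<1$, or $\beta=O(1)$ and $\gamma=\Omega(1/n)$ & $n+O(1)$ & $O(1)$ & $O(1)$\\
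$\Delta\le1$ and $\gamma\ge 1/(3n)$, for any fixed $k$ & $\Omega(n^{k-1}/\log n)$ & $2^{\Omega(n^k)}$ & $\Omega(n^k)$\\
any fixed $\beta>1$ & $2^{\Omega(n)}$ & $2^{2^{\Omega(n)}}$ & $2^{\Omega(n)}$\\
\bottomrule
\end{tabular}
\caption{The cost of earning a $(1-\eps)$-fraction of the optimum. The first row holds for every fixed $\eps$. In the second row $\eps=\Theta(k^{-3/2})$, and in the third row $\eps$ depends only on $\beta$.}\label{tab}
\end{table}

\paragraph{Techniques.} Under dependence, items with the same marginal are not interchangeable, so we cannot symmetrize an optimal mechanism. Instead we simulate it, using two ideas.

First, conditioning on a few rare large values changes the law of the remaining values by a bounded density. This cannot move a function that is concentrated, and the Poincar\'e inequality supplies the concentration (Lemma~\ref{lem:tilt}). It follows that the many small values matter only through their overall law, and that the location of a large value inside a package is uninformative.

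Second, the simulation places each reported large value on an item chosen with probability proportional to the \emph{small} values. The chance of receiving that item then equals the fraction of the package's small value that is delivered. So a single allocation probability per package serves both purposes and is approximately incentive compatible.

For the lower bounds, we use low temperature to create exponentially many well separated phases. Each phase carries a secret label that tells the seller whether to discount one special item.

\paragraph{Limitations.} The constant in Result I is a tower of exponentials, and we treat only additive valuations. We leave open the critical case $\beta=1$ and an upper bound for the second row of Table~\ref{tab}.

\subsection{Related Work}

\paragraph{Menu Size and Approximation Schemes.} Menu size was introduced by Hart and Nisan~\cite{HN19}. For independent items, nearly optimal menus are studied in~\cite{BGN17,KMSSW19,Linear26}. The linear bound of~\cite{Linear26} is the closest result to our Result I, and we claim no novelty for product distributions. Splitting a menu into a cheap part and expensive single-item offers, as we do in Section~\ref{sec:bench}, is an idea of~\cite{BGN17} that was developed in~\cite{KMSSW19}. Grouping similar items is used in~\cite{DW12,Rub16,KMSSW19}. Our bound on the payments of high types is a form of the approximate marginal mechanism argument of~\cite{RW15,LPS24}.

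\paragraph{MRFs and Learning.} Brustle, Cai and Daskalakis~\cite{BCD20} learn nearly optimal auctions for MRFs from a number of samples that grows exponentially with the size of the largest hyperedge. Gao et al.~\cite{GGPS25} study online allocation under MRFs. Dughmi, Han and Nisan~\cite{DHN14} prove exponential description and sample lower bounds for unrestricted correlated distributions by hiding random labels. Our lower bounds follow this strategy, and the new point is to carry it out at every $\beta>1$. Using the phases of a spin system as bits is familiar from hardness of sampling~\cite{Sly10}, and our potential resembles a dense associative memory~\cite{KH16}.

\section{Preliminaries}

\paragraph{Basic Notation.} The buyer's type $t=(t_1,\dots,t_n)$ is drawn from a distribution $D$ on $T_1\times\dots\times T_n$, where each $T_i\subset\R_+$ is finite. No bound in this paper depends on $|T_i|$, apart from running times. Her value for a set $S$ is $\sum_{i\in S}t_i$. We write $e_i$ for the $i$-th unit vector, and $\E[X;\mathcal E]$ for $\E[X\ind_{\mathcal E}]$. Lipschitz constants refer to the $\ell_1$ norm. For a function $F$ of $t$, $\osc_jF$ is the largest change in $F$ caused by changing $t_j$ alone.

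\paragraph{Mechanisms.} An \emph{option} $(x,p)\in[0,1]^n\times\R_+$ gives item $i$ with probability $x_i$ at price $p$. A \emph{menu} $M$ is a finite set of options that includes $(0,0)$. Its size counts the other options. A buyer with values $v\in\R_+^n$ obtains utility $u_M(v)=\max_{(x,p)\in M}(x\cdot v-p)$. She breaks ties towards higher prices and pays $p_M(v)$. We set $\rev(M)=\E[p_M(t)]$ and $\rev(D)=\max_M\rev(M)$. This is the optimal revenue of all incentive compatible and individually rational mechanisms~\cite{HN17}.

Let $M^\delta$ denote $M$ with all prices multiplied by $1-\delta$. The following fact is standard; see, for example,~\cite{DW12,HN19}.

\begin{lemma}\label{lem:nudge}
If $(x,p)\in M$ and $x\cdot v-p\ge u_M(v)-\zeta$, then $p_{M^\delta}(v)\ge(1-\delta)(p-\zeta/\delta)$.
\end{lemma}
\begin{proof}
Suppose $v$ buys $(x',(1-\delta)p')$ from $M^\delta$. Add $x'\cdot v-(1-\delta)p'\ge x\cdot v-(1-\delta)p$ to $x\cdot v-p\ge x'\cdot v-p'-\zeta$. This gives $\delta p'\ge\delta p-\zeta$.
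\end{proof}

\subsection{Markov Random Fields}

\begin{definition}[\cite{CO21}]\label{def:mrf}
An MRF is a distribution with $\Pr[t]\propto\exp\big(\sum_i\psi_i(t_i)+\sum_e\psi_e(t_e)\big)$, where $e$ ranges over hyperedges of at least two items and all potentials are real valued. Put $\beta_{ii}=0$ and
\[
\beta_{ij}=\max_t\Big|\sum_{e\ni i,j}\psi_e(t_e)\Big|\quad(i\ne j),\qquad
\beta=\max_i\sum_j\beta_{ij},\qquad
\Delta=\max_{i,t}\Big|\sum_{e\ni i}\psi_e(t_e)\Big|.
\]
We call $\beta$ the \emph{inverse temperature} and $\Delta$ the \emph{maximum weighted degree}.
\end{definition}

The \emph{Glauber dynamics} picks a uniformly random $i$ and redraws $t_i$ from its law given $t_{-i}$. Its spectral gap $\gamma$ is the largest number for which every function $F$ satisfies the \emph{Poincar\'e inequality}~\cite[Section 5]{CO21}
\begin{equation}\label{eq:poincare}
n\gamma\Var[F]\le\sum_i\E\big[\Var[F\mid t_{-i}]\big].
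\end{equation}

\begin{definition}
For $b,\kappa\ge1$, an MRF is \emph{$(b,\kappa)$-mixing} if $\beta\le b$ and $n\gamma\ge1/\kappa$.
\end{definition}

\section{Markov Random Fields: Concentration and Rare Events}

In this section and the next, $D$ is $(b,\kappa)$-mixing and $\Lambda=\lceil e^{4b}\rceil$.

\begin{lemma}\label{lem:local}
Let $\mathcal E\subseteq T_i$ and $f(t)=\Pr[t_i\in\mathcal E\mid t_{-i}]$. Then $f\le\Lambda\Pr[t_i\in\mathcal E]$, and $\osc_jf\le4\Lambda\beta_{ij}\Pr[t_i\in\mathcal E]$ for all $j$.
\end{lemma}
\begin{proof}
Changing $t_j$ changes the unnormalized log-probability of each value of $t_i$ by at most $2\beta_{ij}$. So it changes $f$ by a factor of at most $e^{4\beta_{ij}}$. Any two values of $f$ are therefore within a factor $\Lambda$, and $\E f=\Pr[t_i\in\mathcal E]$. This gives the first claim. For the second, $\osc_jf\le(1-e^{-4\beta_{ij}})\max f$.
\end{proof}

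\begin{lemma}\label{lem:var}
Every function $F$ of $t$ has $\Var[F]\le\kappa\sum_j(\osc_jF)^2$. If each $s_i\in[0,\eta]$ is a function of $t_i$ and $F:\R_+^n\to\R$ is $\lambda$-Lipschitz, then $\Var[F(s)]\le\kappa\lambda^2\eta\sum_i\E[s_i]$.
\end{lemma}
\begin{proof}
Both claims follow from~\eqref{eq:poincare}. For the second, compare $F(s)$ with its value at $s_i=0$, which depends only on $t_{-i}$. This gives $\E[\Var[F(s)\mid t_{-i}]]\le\lambda^2\E[s_i^2]\le\lambda^2\eta\,\E[s_i]$.
\end{proof}

The next lemma is our substitute for independence. Call a function $Z$ of $t$ \emph{$\zeta$-small} if $\E|Z|\le\zeta$ and $\osc_jZ\le\zeta$ for all $j$.

\begin{lemma}\label{lem:tilt}
\begin{enumerate}
\item[(a)] Let $Z$ be $\zeta$-small, and let $w_i\ge0$ be a function of $t_i$ for each $i\in S$. Then
$\E\big[|Z|\prod_{i\in S}w_i\big]\le(2\Lambda)^{|S|}\zeta\prod_{i\in S}\E[w_i]$.
\item[(b)] Let each $\ell_i$ be a function of $t_i$, with $\sum_i\Pr[\ell_i\ne0]\le W$. For each possible value $y$ of the vector $\ell$, let $Z_y$ be $\zeta$-small. Then $\E|Z_{\ell(t)}(t)|\le e^{2\Lambda W}\zeta$.
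\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Z_0(t_{-S})$ be the minimum of $|Z|$ over $t_S$. Then $|Z|\le Z_0+|S|\zeta$ and $\E Z_0\le\zeta$. By Lemma~\ref{lem:local}, $\E[w_i\mid t_{-i}]\le\Lambda\E[w_i]$. Integrating out the factors $w_i$ one at a time bounds the expectation by $\Lambda^{|S|}(1+|S|)\zeta\prod_i\E[w_i]$. Finally, $1+|S|\le2^{|S|}$.

(b) We have $\ind[\ell=y]\le\prod_{i:y_i\ne0}\ind[\ell_i=y_i]$. So part (a) gives
\[
\E|Z_\ell|\le\zeta\sum_y\prod_{i:y_i\ne0}2\Lambda\Pr[\ell_i=y_i]\le\zeta\prod_i\big(1+2\Lambda\Pr[\ell_i\ne0]\big)\le e^{2\Lambda W}\zeta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moments}
Suppose $\rev(D)\le1$, and let $S_q=\sum_i\min\{t_i,q\}$. For all $q>0$, both $\sum_i\Pr[t_i\ge q]$ and $\Pr[\sum_it_i\ge q]$ are at most $1/q$. For $q\ge1$, $\E[S_q]\le8\kappa+\ln q$ and $\Var[S_q]\le\kappa q\,\E[S_q]$.
\end{lemma}
\begin{proof}
The first two bounds come from posting the price $q$ on every item, and on the grand bundle. The variance bound is Lemma~\ref{lem:var}. If $m=\E[S_1]>8\kappa$, Chebyshev's inequality gives $\Pr[S_1\ge m/2]\ge1/2$. The grand bundle would then earn $m/4>1$, a contradiction. Finally, $\E[S_q-S_1]=\int_1^q\sum_i\Pr[t_i>y]\,dy\le\ln q$.
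\end{proof}

\section{Nearly Optimal Simple Mechanisms for an Additive Buyer}\label{sec:main}

A menu is \emph{$C$-simple} if the items can be partitioned into at most $C$ \emph{packages} so that the menu consists of two parts. The first has at most $C$ options, each of which allocates all items of a package with the same probability. The second has at most one option of the form $(e_i,p)$ for each item $i$. Such a menu has size at most $n+C$.

\begin{theorem}\label{thm:main}
For all $\eps\in(0,1)$ and $b,\kappa\ge1$ there is a constant $C$ with the following property. From the marginals of a $(b,\kappa)$-mixing MRF $D$ alone, one can compute a list of at most $C$ menus, each $C$-simple, one of which earns at least $(1-\eps)\rev(D)$. Given $C$ samples from $D$, one can select such a menu with probability at least $1-\eps$. The running time is $C$ times a polynomial in the encoding length of the marginals.
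\end{theorem}

We first fix the scale of the values. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:scale}
The number $R_0=2\,\srev+2\sum_j\E[\min\{t_j,\Lambda\cdot\srev\}]$ depends only on the marginals and satisfies $\rev(D)\le R_0\le18\kappa\Lambda\cdot\rev(D)$.
\end{lemma}

For the rest of the section we assume $\rev(D)\le1$ and fix $\delta\in(0,1/2]$. Our aim is an additive loss of $O(\delta)$.

\subsection{Benchmark of the Optimal Revenue}\label{sec:bench}

An \emph{$L$-menu} is a menu whose prices are all at most $L$. For $L\ge1$, define
\[
Q=2\Lambda L/\delta^3,\qquad r_i=\max_{q\ge Q}q\Pr[t_i\ge q],\qquad z_i(M)=\max_{(x,p)\in M}x_i.
\]
Note that $\sum_ir_i\le\srev\le1$. The \emph{benchmark} of an $L$-menu $M$ is
\[
\Phi_L(M)=\rev(M)+\sum_i(1-z_i(M))\,r_i.
\]
The second term is what can still be charged to buyers with a very high value, for the part of their favorite item that $M$ withholds. The next two lemmas show that the benchmark is both an upper bound and attainable. We postpone their proofs to Appendix~\ref{app}.

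\begin{lemma}\label{lem:upper}
There is a finite set $\mathcal L\subset[1,\infty)$, depending only on $\delta,b,\kappa$, such that $\Phi_L(M)\ge\rev(D)-6\delta$ for some $L\in\mathcal L$ and some $L$-menu $M$.
\end{lemma}

\begin{lemma}\label{lem:premium}
Every $L$-menu $M$ can be extended to a menu $M^+$ with $\rev(M^+)\ge\Phi_L(M)-4\delta$, by adding at most one option $(e_i,p)$ per item. The added options are computed from $M$ and the marginals.
\end{lemma}

The main step is to compress an arbitrary $L$-menu.

\begin{proposition}\label{prop:compress}
For each $L\ge1$, the marginals determine a partition into packages and a set of $L$-menus over these packages with the following property. For every $L$-menu $M$, some $M'$ in the set has $\Phi_L(M')\ge\Phi_L(M)-37\delta$. The number of packages, the number of menus and their sizes are bounded in terms of $L,\delta,b,\kappa$.
\end{proposition}

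\subsection{Forming the Packages}

\paragraph{Parameters.} Given $\theta\in(0,1]$, let $A$ be the set of positive multiples of $\delta^2\theta$ that are at most $L/\delta$. Put
\[
K=\Big\lceil\frac{L}{\delta\theta}\Big\rceil,\qquad W=8\kappa+2+\frac1\theta,\qquad\rho=\frac{\delta^2}{W},\qquad\xi=\frac{\delta\rho}{LW}.
\]
Next choose $\omega>0$ so small that
\begin{equation}\label{eq:omega}
K\omega\le\delta^2\qquad\text{and}\qquad4\Lambda\omega W+8\Lambda b\,e^{2\Lambda W}\sqrt{\kappa\omega W}\le\delta/L.
\end{equation}
Put $B=2W/\omega+(1+(|A|+3)/\xi)^{|A|+3}$ and $\lambda=1/\delta+LB/\delta^2$. Finally, choose $0<\eta\le\min\{\omega,\theta/2\}$ so small that $\tau=\kappa\sqrt{8\eta}$ satisfies
\begin{equation}\label{eq:eta}
e^{2\Lambda W}\tau\le\delta^2,\qquad B\tau\le\delta^2,\qquad3\Lambda\lambda\tau\le\delta/W.
\end{equation}
These choices make $\eta$ a function of $\theta$ and of $L,\delta,b,\kappa$.

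Start at $\theta=1$ and repeatedly replace $\theta$ by $\eta(\theta)$. The resulting intervals $(\eta,\theta]$ are disjoint, and $\E[S_1]\le8\kappa$. So one of the first $\lceil8\kappa/\delta^2\rceil$ of them satisfies
\begin{equation}\label{eq:gap}
\sum_i\E[t_i;\ \eta<t_i\le\theta]\le\delta^2.
\end{equation}
We fix such a $\theta$. It can be found from the marginals.

\paragraph{Small and Large Values.} Let $s_i=t_i\ind[t_i\le\eta]$. If $t_i\le\theta$, let $\ell_i=0$. Otherwise, let $\ell_i\in A$ be $\min\{t_i,L/\delta\}$ rounded down to a multiple of $\delta^2\theta$. Write
\[
\mu_i=\E[s_i],\qquad\alpha_i(c)=\Pr[\ell_i=c]\quad(c\in A),\qquad\alpha_i=\Pr[\ell_i\ne0].
\]
By Lemma~\ref{lem:moments}, $\sum_i\mu_i\le8\kappa$ and $\sum_i\alpha_i\le1/\theta$. Together with~\eqref{eq:gap}, this gives
\begin{equation}\label{eq:round}
\E\big[\|t-s-\ell\|_1;\ \max_it_i\le L/\delta\big]\le2\delta^2,\qquad\Pr[\max_it_i>L/\delta]\le\delta/L.
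\end{equation}
Lemma~\ref{lem:var} and $\eta\le\tau$ show that, for every $\lambda'>0$,
\begin{equation}\label{eq:small}
F(s)-\E[F(s)]\text{ is }\lambda'\tau\text{-small whenever }F\text{ is }\lambda'\text{-Lipschitz.}
\end{equation}

\paragraph{Profiles.} The \emph{profile} of item $i$ is the vector $g_i=\big(1/n,\ \mu_i,\ r_i,\ (\alpha_i(c))_{c\in A}\big)$. Its \emph{weight} is $m_i=\|g_i\|_1>0$. The total weight is at most $W$. A subscript $G$ on any of these quantities denotes the sum over a set of items $G$.

\begin{lemma}\label{lem:partition}
One can compute a partition into at most $B$ packages such that every package $G$ is a singleton or has $m_G\le\omega$, and such that, with $\pi(i)=m_i/m_G$ for $i\in G$,
\begin{equation}\label{eq:homog}
\sum_{i\in G}\|g_i-\pi(i)g_G\|_1\le\xi m_G.
\end{equation}
\end{lemma}
\begin{proof}
Items of weight above $\omega/2$ form singletons. Sort the others into classes by rounding each coordinate of $g_i/m_i$ down to a multiple of $\xi/(|A|+3)$. Within each class, fill packages one at a time, and close a package once its weight reaches $\omega/2$. At most one package per class has weight below $\omega/2$, so there are at most $B$ packages. The vector $g_G/m_G$ is an average of the vectors $g_i/m_i$ with $i\in G$, and these are within distance $\xi$ of each other. This gives~\eqref{eq:homog}.
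\end{proof}

Every package has $\mu_G\le\omega$, since a singleton has $\mu_i\le\eta\le\omega$. The \emph{summary} of a type $t$ is the vector $a(t)$ with entries $a_G(t)=\sum_{i\in G}\ell_i$.

\subsection{Simulating the Buyer from Her Summary}

Let $s'$ be a copy of $s$ that is independent of $t$. For each package $G$, let $I_G\in G$ be drawn from $\pi$, independently of everything else.

\begin{lemma}\label{lem:simulate}
If $F:\R_+^n\to[0,L]$ is $(1/\delta)$-Lipschitz, then
$\big|\E[F(t)]-\E\big[F\big(s'+\sum_Ga_G(t)e_{I_G}\big)\big]\big|\le5\delta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:round}, replacing $t$ by $s+\ell$ changes $\E[F]$ by at most $3\delta$.

Next apply Lemma~\ref{lem:tilt}(b) to $Z_y=F(s+y)-\E[F(s+y)]$, which is $(\tau/\delta)$-small by~\eqref{eq:small}. It shows that replacing $s+\ell$ by $s'+\ell$ changes $\E[F]$ by at most $e^{2\Lambda W}\tau/\delta\le\delta$.

It remains to show that the laws of $\ell$ and $\sum_Ga_G(t)e_{I_G}$ are within total variation distance $\delta/L$. Let $\Pi$ be the law of $\ell$, and let $\|\cdot\|$ be the $\ell_1$ norm on measures. Let $\Psi_G$ be the random map that moves the sum of the coordinates in $G$ to the coordinate $I_G$. Such maps do not increase $\|\cdot\|$. So it suffices to prove
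\begin{equation}\label{eq:tv}
\sum_G\|\Pi-\Psi_G\Pi\|\le2\delta/L.
\end{equation}
Singletons contribute nothing. Call the items in the other packages \emph{light}. For a light item $i$, put
\[
d_i=\sum_{c\in A}\ \sum_{y:\,y_i=0}\big|\Pr[\ell=y+ce_i]-\alpha_i(c)\Pr[\ell=y]\big|.
\]

Fix a package $G$ of light items. Write $\Pi=\Pi_0+\Pi_1+\Pi_2$ according to whether $\ell$ has zero, one, or at least two nonzero entries in $G$. The map $\Psi_G$ fixes $\Pi_0$. By Lemma~\ref{lem:local}, $\Pi_2$ has mass at most $\Lambda\alpha_G^2\le\Lambda\omega m_G$. Let $\Pi_1'$ give mass $\alpha_i(c)\Pr[\ell=y]$ to $y+ce_i$, for all $i\in G$, $c\in A$ and $y$ vanishing on $G$. Then $\|\Pi_1-\Pi_1'\|\le d_G$. Also $\|\Pi_1'-\Psi_G\Pi_1'\|\le\sum_{i,c}|\alpha_i(c)-\pi(i)\alpha_G(c)|\le\xi m_G$ by~\eqref{eq:homog}. Hence
\begin{equation}\label{eq:tv2}
\sum_G\|\Pi-\Psi_G\Pi\|\le2\Lambda\omega W+\xi W+2\sum_{i\text{ light}}d_i.
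\end{equation}

To bound the last sum, let $f_{i,c}=\Pr[\ell_i=c\mid t_{-i}]$. If $y_i=0$, then
\[
\Pr[\ell=y+ce_i]=\E[f_{i,c};\ \ell=y]+\E[f_{i,c};\ \ell_{-i}=y_{-i},\ \ell_i\ne0].
\]
By Lemma~\ref{lem:local}, the second term sums to at most $\Lambda\alpha_i^2\le\Lambda\omega m_i$ over all $c$ and $y$. For each $y$, define
\[
Z_y=\sum_{i\text{ light}}\sum_{c\in A}\pm\big(f_{i,c}-\alpha_i(c)\big),
\]
where each sign is that of $\E[f_{i,c}-\alpha_i(c);\ \ell=y]$. Then $\sum_{i\text{ light}}d_i\le\Lambda\omega W+\E|Z_\ell|$.

Each $Z_y$ has mean zero, and Lemma~\ref{lem:local} gives $\osc_jZ_y\le4\Lambda\sum_{i\text{ light}}\beta_{ij}\alpha_i$. Since $\beta_{ij}$ is symmetric, each of these oscillations is at most $4\Lambda b\omega$, and their sum over $j$ is at most $4\Lambda bW$. By Lemma~\ref{lem:var}, $Z_y$ is $4\Lambda b\sqrt{\kappa\omega W}$-small. Lemma~\ref{lem:tilt}(b) now gives $\E|Z_\ell|\le4\Lambda b\,e^{2\Lambda W}\sqrt{\kappa\omega W}$. Substituting into~\eqref{eq:tv2}, and using~\eqref{eq:omega} and $\xi W\le\delta/L$, proves~\eqref{eq:tv}.
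\end{proof}

We now let the locations of the large values depend on the small values. Put $\rho_G=\rho m_G+\delta^2/B$, so that $\sum_G\rho_G\le2\delta^2$. For $s\in\R_+^n$ and $i\in G$, define
\[
\hat\pi_G(i\mid s)=\frac{s_i+\rho_G\pi(i)}{s_G+\rho_G}.
\]
Given $s'$, draw $J_G$ from $\hat\pi_G(\cdot\mid s')$, independently for different packages and independently of $t$. For a summary $a$, the \emph{simulated type} is
\[
\tilde t(a)=s'+\sum_Ga_Ge_{J_G}.
\]

\begin{lemma}\label{lem:bias}
\begin{enumerate}
\item[(a)] If $f_i:\R_+^n\to[0,L]$ is $\lambda$-Lipschitz for each $i\in G$, then
$\big|\E[f_{J_G}(s')]-\E[f_{I_G}(s')]\big|\le2\delta/W$.
\item[(b)] If $F:\R_+^n\to[0,L]$ is $(1/\delta)$-Lipschitz, then $\big|\E[F(t)]-\E[F(\tilde t(a(t)))]\big|\le7\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We transform $\E[\sum_i\hat\pi_G(i\mid s)f_i(s)]$ into $\sum_i\pi(i)\E[f_i(s)]$ in three steps.
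\begin{itemize}
\item Replace the denominator $s_G+\rho_G$ by $\mu_G+\rho_G$. This costs at most $L\,\E|s_G-\mu_G|/\rho_G\le\lambda\tau$, by~\eqref{eq:small}.
\item Replace each $\E[s_if_i(s)]$ by $\mu_i\E[f_i(s)]$. By~\eqref{eq:small} and Lemma~\ref{lem:tilt}(a), these differ by at most $2\Lambda\lambda\tau\mu_i$. After division by $\mu_G+\rho_G$, the total cost is at most $2\Lambda\lambda\tau$.
\item Replace the coefficient $(\mu_i+\rho_G\pi(i))/(\mu_G+\rho_G)$ by $\pi(i)$. By~\eqref{eq:homog}, this costs at most $L\xi m_G/\rho_G\le L\xi/\rho=\delta/W$.
\end{itemize}
The first two costs add up to at most $\delta/W$ by~\eqref{eq:eta}.

(b) Fix $a$. For the packages with $a_G>0$, switch from $I_G$ to $J_G$ one at a time. When switching $G$, let $f_i(s)$ be the expected value of $F$ given $s'=s$, when $a_G$ is placed on item $i$. Changing $s$ to $\bar s$ changes $\hat\pi_{G'}(\cdot\mid s)$ by at most $\sum_{j\in G'}|s_j-\bar s_j|/\rho_{G'}$ in total variation. Since $\rho_{G'}\ge\delta^2/B$, each $f_i$ is Lipschitz with constant $1/\delta+LB/\delta^2=\lambda$. By part (a), each switch costs at most $2\delta/W$. The expected number of switches for $a=a(t)$ is at most $\sum_i\alpha_i\le W$. Lemma~\ref{lem:simulate} finishes the proof.
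\end{proof}

\subsection{Approximating the Benchmark}

Fix an $L$-menu $M$. Let $(\hat x(v),\hat p(v))$ be the option that $v$ buys from $M^\delta$. For a summary $a$, define
\begin{align*}
q_G(a)&=\E[\hat x_{J_G}(\tilde t(a))],&P(a)&=\E[\hat p(\tilde t(a))],\\
Y(a)&=\E[\hat x(\tilde t(a))\cdot s'],&U(a)&=\E[u_{M^\delta}(\tilde t(a))].
\end{align*}
We will offer package $G$ with probability $q_G(a)$, at a total price of about $P(a)$. Below, $q(a)$ and $\mu$ denote vectors indexed by the packages.

\begin{lemma}\label{lem:options}
\begin{enumerate}
\item[(a)] $\E[P(a(t))]\ge\rev(M)-8\delta$.
\item[(b)] $U(a')\ge Y(a)+q(a)\cdot a'-P(a)$ for all $a,a'$, with equality if $a'=a$.
\item[(c)] If $a$ has at most $K$ nonzero entries, then $|Y(a)-q(a)\cdot\mu|\le6\delta^2$.
\item[(d)] $\sum_Gr_G\max_aq_G(a)\le\sum_ir_iz_i(M)+3\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $F=(u_{M^\delta}-u_M)/\delta$, which takes values in $[0,L]$. Both utilities are nondecreasing and $1$-Lipschitz in each coordinate, so $F$ is $(1/\delta)$-Lipschitz. Evaluating each menu at the option chosen from the other gives $p_M\le F\le\hat p/(1-\delta)$. By Lemma~\ref{lem:bias}(b), $\E[P(a(t))]\ge(1-\delta)(\rev(M)-7\delta)$. Now use $\rev(M)\le1$.

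(b) Use the same $s'$ and the same indices $J_G$ for both summaries. The type $\tilde t(a')$ may buy the option chosen by $\tilde t(a)$. Taking expectations gives the claim.

(c) We compare $\E[\sum_{i\in G}s_i'\hat x_i(\tilde t(a))]$ with $\mu_Gq_G(a)$ for each $G$. If $a_G>0$, both lie in $[0,\omega]$. If $a_G=0$, then $\tilde t(a)$ is independent of $J_G$ given $s'$. Hence $q_G(a)=\E[\sum_{i\in G}\hat\pi_G(i\mid s')\hat x_i(\tilde t(a))]$. Moreover,
\[
s_i-\mu_G\hat\pi_G(i\mid s)=(s_G-\mu_G+\rho_G)\,\hat\pi_G(i\mid s)-\rho_G\pi(i).
\]
So the two quantities differ by at most $\E|s_G-\mu_G|+2\rho_G\le\tau+2\rho_G$. The total difference is at most $K\omega+B\tau+4\delta^2\le6\delta^2$.

(d) Write $z_i=z_i(M)$. Apply Lemma~\ref{lem:bias}(a) to the constant functions $z_i$. It gives $q_G(a)\le\E[z_{J_G}]\le\sum_{i\in G}\pi(i)z_i+2\delta$. Multiply by $r_G$ and sum over $G$. The claim follows from~\eqref{eq:homog}, $\sum_Gr_G\le1$ and $\xi W\le\delta$.
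\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
Call $t$ \emph{typical} if $\max_it_i\le L/\delta$ and $\ell$ has at most $K$ nonzero entries. By~\eqref{eq:round} and Markov's inequality, $t$ fails to be typical with probability at most $2\delta/L$.

For each summary $a$ of a typical type, form an option $o_a$ as follows. Its allocation is $q(a)$ rounded down to multiples of $\delta^2/(W+KL/\delta)$. Its price is $P(a)$ rounded down to a multiple of $\delta^2$. Let $M_1$ consist of these options and $(0,0)$, and let $M'=M_1^\delta$. The options of $M'$ lie on a grid that does not depend on $M$ and whose size is bounded in terms of $L,\delta,b,\kappa$. The set in the proposition is the set of all menus on this grid.

Let $t$ be typical, with summary $a'$. Put $e(t)=\sum_G|t_G-\mu_G-a_G'|$. Since $e(t)\le\sum_G|s_G-\mu_G|+\|t-s-\ell\|_1$, we have $\E[e(t);\ t\text{ typical}]\le3\delta^2$. Also $\|\mu+a'\|_1\le W+KL/\delta$. So by Lemma~\ref{lem:options}(c), the utility of $t$ for any option $o_a$ is within $8\delta^2+e(t)$ of
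\[
Y(a)+q(a)\cdot a'-P(a).
\]
By Lemma~\ref{lem:options}(b) and $U(a')\ge0$, the option $o_{a'}$ is therefore within $16\delta^2+2e(t)$ of her best utility in $M_1$. Lemma~\ref{lem:nudge} gives
\[
\rev(M')\ge(1-\delta)\big(\E[P(a(t));\ t\text{ typical}]-\delta^2-22\delta\big).
\]
Since $P\le L$, the atypical types account for at most $2\delta$ of $\E[P(a(t))]$. With Lemma~\ref{lem:options}(a), we get $\rev(M')\ge(1-\delta)(\rev(M)-33\delta)\ge\rev(M)-34\delta$.

Finally, $z_i(M')\le\max_aq_G(a)$ for $i\in G$. So Lemma~\ref{lem:options}(d) shows that the second term of the benchmark drops by at most $3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $R_0=0$, all values are zero and there is nothing to prove. Otherwise, rescale the values so that $R_0=1$. Then $1/(18\kappa\Lambda)\le\rev(D)\le1$. Take $\delta=\eps/(900\kappa\Lambda)$.

For each $L\in\mathcal L$ and each menu $M'$ from Proposition~\ref{prop:compress}, put $(M')^+$ on the list. By Lemma~\ref{lem:upper} and Proposition~\ref{prop:compress}, one of these pairs has $\Phi_L(M')\ge\rev(D)-43\delta$.

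There are constantly many pairs, and all prices in the menus $M'$ are at most $\max\mathcal L$. By Hoeffding's inequality, constantly many samples estimate every $\rev(M')$ within $\delta$, with probability at least $1-\eps$. The other term of $\Phi_L(M')$ is computed from the marginals. Select the pair with the largest estimated benchmark. By Lemma~\ref{lem:premium}, its extension earns at least $\rev(D)-49\delta\ge(1-\eps)\rev(D)$. Each step takes polynomial time in the encoding length of the marginals, up to a constant factor.
\end{proof}

\section{Connection to Weak Dependence Conditions}

Cai and Oikonomou~\cite[Section 6]{CO21}, using a theorem of Wu~\cite{Wu06}, show that every MRF with $\beta<1$ has $n\gamma\ge1-\beta$. Such an MRF is $(1,1/(1-\beta))$-mixing, so Theorem~\ref{thm:main} gives the following.

\begin{theorem}\label{thm:high}
For all $\beta<1$ and $\eps\in(0,1)$ there is a constant $C=C(\eps,\beta)$ such that the conclusions of Theorem~\ref{thm:main} hold for every MRF with inverse temperature at most $\beta$. In particular, a menu of size $n+C$ earns at least $(1-\eps)\rev(D)$.
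\end{theorem}

Theorem~\ref{thm:main} also applies beyond $\beta=1$. For example, consider a ferromagnetic Ising model on a graph of maximum degree $d$, with arbitrary external fields and with interactions at most $J$, where $(d-1)\tanh J<1$. Then $\beta\le dJ$, and $n\gamma$ is bounded below in terms of $d$ and $J$~\cite{MS13}.

\section{Impossibility Results}

We first prove the bound on menu size for Ising models. We then give a general construction that defeats short lists and small samples, and apply it twice.

\subsection{Exponential Menus for the Ising Model}

The \emph{Curie--Weiss model} with parameter $b$ on $\sigma\in\{\pm1\}^n$ is $\Pr[\sigma]\propto\exp\big(\frac bn\sum_{i<j}\sigma_i\sigma_j\big)$. Its inverse temperature is below $b$. For $b>1$, the average spin converges in law to the uniform distribution on $\{\pm m\}$, where $m\in(0,1)$ solves $m=\tanh(bm)$~\cite{Ellis85}.

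\begin{theorem}\label{thm:ising}
For every $\beta>1$ there are $\eps,c>0$ such that the following holds for all large $n$. There is an Ising model $D$ with inverse temperature at most $\beta$ on which every menu of size at most $e^{cn}$ earns at most $(1-\eps)\rev(D)$.
\end{theorem}
\begin{proof}
Take the Curie--Weiss model with parameter $\beta$, and let $t_i=\ind[\sigma_i=1]/n$. Selling separately extracts the entire value, so $\rev(D)=1/2$. The total value $V=\sum_it_i\in[0,1]$ converges in law to the uniform distribution on $\{(1\pm m)/2\}$. By Myerson's theorem~\cite{Mye81}, a single good of value $V$ yields revenue at most $r^*+o(1)$, where $r^*=\max\{(1-m)/2,(1+m)/4\}<1/2$.

Fix $\delta>0$ and a menu $M$ of size at most $e^{\delta^4n}$. For an allocation $x$, let $\bar x$ be the average of its entries. Given $V$, the set of positive spins is uniform among the sets of size $nV$. Hoeffding's inequality for sampling without replacement~\cite{Hoe63} gives $\Pr[|x\cdot t-\bar xV|>\delta^2]\le2e^{-2\delta^4n}$.

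So with probability $1-o(1)$, the buyer's choice from $M$ is within $2\delta^2$ of optimal for the value $V$ in the single-good menu $\{(\bar x,p):(x,p)\in M\}$. She never pays more than $1$. Lemma~\ref{lem:nudge} now gives $(1-\delta)(\rev(M)-2\delta-o(1))\le r^*+o(1)$. Choosing $\delta$ small proves the theorem.
\end{proof}

\subsection{Hidden Discounts}

Item pricing is optimal in the last example, so a richer description language would handle it. The next construction rules out every language.

\begin{definition}
A family of type distributions with common marginals is \emph{$(\eps,N)$-hard} if both of the following hold.
\begin{enumerate}
\item[(a)] For every list of fewer than $e^N$ menus, there is a member $D$ on which all of them earn at most $(1-\eps)\rev(D)$.
\item[(b)] For every randomized procedure that chooses a menu from at most $N$ samples, there is a member $D$ on which its expected revenue is at most $(1-\eps)\rev(D)$.
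\end{enumerate}
\end{definition}

Let $\sigma\in\{\pm1\}^n$ be random, and let $S(\sigma)=\{j:\sigma_j=1\}$. Item $j\in[n]$ is worth $w$ if $\sigma_j=1$, and $0$ otherwise. Put $V=w\,\E|S(\sigma)|$. An extra item $0$ is worth $2$ if $\sigma_0=1$, and $1$ if $\sigma_0=-1$.

Let $g_1,\dots,g_N:\{\pm1\}^n\to[-1,1]$ have disjoint supports, and let $a\in(0,1/2]$. For labels $h\in\{\pm1\}^N$, put $g_h=\sum_kh_kg_k$, and define $D_h$ by
\[
\Pr[\sigma_0=\pm1\mid\sigma]=\frac{1\pm a\,g_h(\sigma)}2.
\]

\begin{lemma}\label{lem:hidden}
Suppose that, for some $q>0$ and $R\ge2$:
\begin{enumerate}
\item[(i)] each $g_k$ has $\E[g_k]=0$ and $\E|g_k|=q/N$, and $w|S(\sigma)|+2\le R$ on its support;
\item[(ii)] for all $h$, if $g_h(\sigma')<0<g_h(\sigma)$ then $w|S(\sigma')\setminus S(\sigma)|\ge1$;
\item[(iii)] either $w=1$, or $\sigma$ lies outside all the supports with probability at most $aq/4$.
\end{enumerate}
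Then the family $\{D_h\}$ is $\big(\frac{aq}{4(V+2)},\frac N{128R^2}\big)$-hard.
\end{lemma}
\begin{proof}
The marginals do not depend on $h$, because $\E[g_h]=0$.

\emph{A seller who knows $h$.} She charges $w$ for each item of $[n]$ and $2$ for item $0$. She lowers the price of item $0$ to $1$ if it is bought together with a set that contains some $S(\sigma')$ with $g_h(\sigma')<0$. Let $d(\sigma)$ be the minimum of $1$ and of $w|S(\sigma')\setminus S(\sigma)|$ over all such $\sigma'$. The buyer pays at least $w|S(\sigma)|$, and she pays a further $1+d(\sigma)$ whenever $t_0\ge1+d(\sigma)$.

Given $\sigma$, we bound the expectation of this further payment. If $g_h(\sigma)>0$, then $d(\sigma)=1$ by (ii), and the expectation is $1+ag_h(\sigma)$. If $g_h(\sigma)<0$, then $d(\sigma)=0$, and it is $1$. If $g_h(\sigma)=0$, it is $1$ when $d(\sigma)\in\{0,1\}$, which always holds if $w=1$, and it is at least $1/2$ otherwise. The positive part of $g_h$ has mean $q/2$. So (iii) gives
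\begin{equation}\label{eq:informed}
\rev(D_h)\ge V+1+3aq/8.
\end{equation}

\emph{A seller who does not know $h$.} Let $D_0$ be the distribution in which $\sigma_0$ is uniform and independent of $\sigma$. Every menu $M$ earns at most $V+1$ on $D_0$. To see this, fix $\sigma$ and subtract from each price the buyer's value for the items of $[n]$ in that option. What remains is an incentive compatible and individually rational mechanism for item $0$ alone, which earns at most $1$. This is the marginal mechanism argument of~\cite{HN17}.

The density of $D_h$ with respect to $D_0$ is $1+a\sigma_0g_h(\sigma)$. Hence the revenue of $M$ on $D_h$ is at most
\[
V+1+a\sum_kh_kc_k(M),\qquad\text{where }c_k(M)=\E_{D_0}[p_M(t)\,\sigma_0\,g_k(\sigma)].
\]
By (i), $|c_k(M)|\le Rq/N$.

Draw $h$ uniformly at random. By Hoeffding's inequality, $\sum_kh_kc_k(M)>q/8$ with probability at most $e^{-N/(128R^2)}$. So for a list of fewer than $e^{N/(128R^2)}$ menus, there is an $h$ on which all of them earn at most $V+1+aq/8$.

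Now suppose that $M$ is chosen from at most $N/(8R)$ samples. Each sample lies in the support of at most one $g_k$, and the likelihood of the samples involves only those labels $h_k$. Given the samples, all other labels are still uniform. So $\E[\sum_kh_kc_k(M)]\le q/8$, and for some $h$ the expected revenue is at most $V+1+aq/8$.

In both cases, \eqref{eq:informed} shows that the loss is at least $aq/4$. Finally, $\rev(D_h)\le V+2$.
\end{proof}

\subsection{No Succinct Mechanisms at Low Temperature}

\begin{theorem}\label{thm:low}
For every $\beta>1$ there are $\eps,c>0$ such that, for all large $n$, some family of MRFs over $n$ items with inverse temperature at most $\beta$ is $(\eps,2^{cn})$-hard.
\end{theorem}
\begin{proof}
We may pad with worthless items. So it suffices to use item $0$ and $n=kd$ further items, where $k$ is even and large and $d$ is a constant chosen below.

\emph{Blocks and codewords.} Fix $b\in(1,\beta)$, and let $m>0$ solve $m=\tanh(bm)$. Let $P_0$ be the law of $k$ independent Curie--Weiss blocks, each with $d$ spins and parameter $b$. Let $y_r$ be the average spin of block $r$.

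Choose a code $\mathcal C\subseteq\{\pm1\}^k$ that is closed under negation, whose words have coordinate sum zero, and in which distinct words have inner product at most $k/2$. There are at least $2^k/(k+1)$ vectors with sum zero. Each chosen pair $\pm c$ excludes at most $2^{k+1}e^{-k/8}$ vectors. So a greedy choice gives $N\ge e^{k/8}/(2k+2)$ pairs.

Fix a smooth, odd, nondecreasing function $\chi$ with $\chi(y)=1$ for $y\ge m/2$, and let $C_\chi$ be its Lipschitz constant. Fix a smooth nondecreasing function $\varphi$ that is $0$ on $(-\infty,15/16]$ and $1$ on $[1,\infty)$. For $c\in\mathcal C$ and $\sigma\in[-1,1]^n$, put
\[
z_c(\sigma)=\frac1k\sum_rc_r\chi(y_r),\qquad\varphi_c=\varphi(z_c).
\]
Distinct words agree in at most $3k/4$ places, so $z_c+z_{c'}\le3/2$. The functions $\varphi_c$ therefore have disjoint closed supports.

Let $\sigma\in\{\pm1\}^n$ have law proportional to $P_0(\sigma)\exp\big(an\sum_c\varphi_c(\sigma)\big)$. Use one function $\varphi_c-\varphi_{-c}$ for each pair $\pm c$ as $g_1,\dots,g_N$. Put $w=16C_\chi/n$ and $R=16C_\chi+2$.

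\emph{Inverse temperature.} Up to a constant, the log-density of $D_h$ is
\[
f(\sigma_0,\sigma)=\frac bd\sum_{\substack{i<j\\\text{same block}}}\sigma_i\sigma_j+an\sum_c\varphi_c(\sigma)+\ln\big(1+a\sigma_0g_h(\sigma)\big).
\]
Use the terms of the multilinear expansion of $f$ on $\{\pm1\}^{n+1}$ as the potentials. Then $|\sum_{e\ni i,j}\psi_e|$ is one quarter of the absolute mixed second difference of $f$ in coordinates $i$ and $j$. Hence $\beta_{ij}\le\sup|\partial_i\partial_jf|$, where the supremum is over the solid cube.

In the following estimates, the constants depend only on $\chi$ and $\varphi$. For $i,j\in[n]$,
\[
\partial_j\varphi_c=O(1/n),\qquad\partial_i\partial_j\varphi_c=O\Big(\frac1{n^2}+\frac{\ind[i,j\text{ in the same block}]}{nd}\Big).
\]
The supports are disjoint, so the same bounds hold for $\sum_c\varphi_c$ and for $g_h$. It follows that $\beta_{0j}=O(a/n)$, and that $\beta_{ij}\le O(a/n)+\ind[\text{same block}]\,(b+O(a))/d$. The inverse temperature is therefore at most $b+O(a)$. Fix $a\in(0,1/2]$ so small that this is at most $\beta$. Then fix $d$ so large that $P_0[y_r\ge m/2]\ge1/4$ and $ad/2\ge1+\ln4$.

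\emph{Conditions (i) and (iii).} Flipping the blocks where $c$ and $c'$ differ preserves $P_0$ and turns $\varphi_c$ into $\varphi_{c'}$. On the support of $\varphi_c$, the weight of $\sigma$ is $P_0(\sigma)e^{an\varphi_c(\sigma)}$. So $\E[\varphi_c]$ is the same for all $c$, and (i) holds with $q=\E[\sum_c\varphi_c]$.

For a fixed $c$, we have $P_0[\varphi_c=1]\ge4^{-k}$. Hence
\[
\Pr\Big[\sum_c\varphi_c\le1/2\Big]\le\frac{e^{an/2}}{4^{-k}e^{an}}\le e^{-k}.
\]
So $q\ge1/4$, and (iii) holds for large $k$.

\emph{Condition (ii).} If $g_h(\sigma')<0<g_h(\sigma)$, then $z_c(\sigma)>15/16$ and $z_{c'}(\sigma')>15/16$ for two distinct words $c,c'$. Both words have sum zero, so the set $I=\{r:c_r=-1,\ c_r'=1\}$ has at least $k/8$ elements. Write $y_r'$ for the block averages of $\sigma'$. Then $\sum_{r\in I}(1+\chi(y_r))<k/16$ and $\sum_{r\in I}(1-\chi(y_r'))<k/16$. It follows that $\sum_{r\in I}(\chi(y_r')-\chi(y_r))\ge k/8$. Therefore
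\[
|S(\sigma')\setminus S(\sigma)|\ge\frac d2\sum_r\max\{y_r'-y_r,0\}\ge\frac{n}{16C_\chi}=\frac1w.
\]

Lemma~\ref{lem:hidden} now applies. The numbers $a$, $d$ and $R$ are constants, $V\le R$, $q\ge1/4$, and $N=2^{\Omega(n)}$.
\end{proof}

\subsection{A Spectral Gap and Bounded Degree Are Not Enough}

\begin{theorem}\label{thm:middle}
For every integer $k\ge2$ there is an $\eps=\Omega(k^{-3/2})$ such that the following holds for all large $n$. Some family of MRFs over $n$ items with $\Delta\le1$ and $n\gamma\ge1/3$ is $(\eps,\Omega(n^k))$-hard. For some member $D$, every menu that earns $(1-\eps/2)\rev(D)$ has size $\Omega(n^{k-1}/\log n)$. The constants in the last two bounds depend on $k$.
\end{theorem}
\begin{proof}
We use item $0$ and $n$ further items, which changes only the constants. Let the spins be independent with $\Pr[\sigma_j=1]=k/n$. Take $w=1$, $a=1/2$ and $R=k+2$, so that $V=k$.

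Arrange the $k$-subsets of $[n]$ into $N=\lfloor\binom nk/2\rfloor$ pairs. For a pair $(S,S')$, use the function $\ind[S(\sigma)=S]-\ind[S(\sigma)=S']$. Conditions (i)--(iii) of Lemma~\ref{lem:hidden} are immediate. Also $q\to e^{-k}k^k/k!\ge1/(e\sqrt k)$ as $n\to\infty$. This gives the hardness claim.

Each $D_h$ is the product distribution $D_0$ tilted by a single hyperedge with potential $\ln(1+\sigma_0g_h/2)$. So $\Delta\le\ln2$, and the density with respect to $D_0$ lies in $[1/2,3/2]$. The variance of $F$ is the minimum of $\E[(F-c)^2]$ over constants $c$. Likewise, $\E[\Var[F\mid t_{-i}]]$ is the minimum of $\E[(F-c)^2]$ over functions $c$ of $t_{-i}$. The Efron--Stein inequality for $D_0$ therefore gives~\eqref{eq:poincare} for $D_h$ with the constant $1/3$ on the left. This is the perturbation argument of Holley and Stroock~\cite{HS87}.

Finally, take a menu of size at most $m$. Discard the options that cost more than $n+2$, which no type buys. Round all other entries down to multiples of $n^{-3}$, and apply Lemma~\ref{lem:nudge} with $\delta=1/n$. This loses $O(1/n)$ revenue on every $D_h$, and the result belongs to a fixed list of $e^{O(mn\log n)}$ menus. If size $m$ suffices for every member of the family, then hardness forces $mn\log n=\Omega(n^k)$.
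\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:main}}\label{app}

We start with a bound on payments that involves only one item.

\begin{lemma}\label{lem:pay}
For every menu $M$ and item $i$ there is a measure $\nu_i$ on $\R_+$ of mass at most $1$ with the following properties. First, $\nu_i((q,\infty))\le1-u_M(qe_i)/q$ for all $q>0$. Second, for all $t$ and all $\delta\in(0,1]$,
\[
p_M(t)\le\int q\,\ind[(1+\delta)t_i\ge q]\,d\nu_i(q)+\frac2\delta\sum_{j\ne i}t_j.
\]
\end{lemma}
\begin{proof}
The function $\phi(y)=u_M(ye_i)$ is convex, vanishes at $0$, and has slopes in $[0,1]$. So $\phi(y)=\int(y-q)^+d\nu_i(q)$ for a measure $\nu_i$ of mass at most $1$. The mass $\nu_i([0,q])$ is the right slope of $\phi$ at $q$, which is at least $\phi(q)/q$. This gives the first property.

Suppose $t$ buys $(x,p)$. Since $u_M(t)\ge\phi(t_i)$, we have $x_it_i-p\ge\phi(t_i)-\sum_{j\ne i}t_j$. Also $(1+\delta)x_it_i-p\le\phi((1+\delta)t_i)$. Eliminating $x_it_i$ gives
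\[
\delta p\le\phi((1+\delta)t_i)-(1+\delta)\phi(t_i)+(1+\delta)\sum_{j\ne i}t_j.
\]
To finish, use $((1+\delta)y-q)^+-(1+\delta)(y-q)^+\le\delta q\,\ind[(1+\delta)y\ge q]$.
\end{proof}

Below we apply Lemma~\ref{lem:pay} to an optimal menu $M^*$ and to the buyer's favorite item. Write $p=p_{M^*}(t)$ and $X=\sum_jt_j-\max_jt_j$. Item $j$ contributes to $X$ only if $t_i\ge t_j$ for some $i\ne j$.

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Take $\delta=1$ in Lemma~\ref{lem:pay}. The integral for item $i$ has expectation at most $2\max_qq\Pr[t_i\ge q]$. So $\rev(D)\le2\,\srev+2\,\E[X]$.

Given $t_j>0$, Lemma~\ref{lem:local} and a union bound show that some other item has $t_i\ge t_j$ with probability at most $\min\{1,\Lambda\cdot\srev/t_j\}$. Hence $\E[X]\le\sum_j\E[\min\{t_j,\Lambda\cdot\srev\}]$, and $\rev(D)\le R_0$.

For the other inequality we may assume $\rev(D)=1$. Then $R_0\le2+2\Lambda\,\E[S_1]\le18\kappa\Lambda$ by Lemma~\ref{lem:moments}.
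\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Given $L$, choose $H\ge2Q/\delta$ with $2\Lambda(8\kappa+\ln H)\le\delta^2H$. Then choose $L^+\ge2L$ with $\delta L^+\ge(8\kappa+\ln H)^2+\kappa H(8\kappa+\ln H)$. By Lemma~\ref{lem:moments}, $\E[S_H^2]\le\delta L^+$.

Let $\mathcal L$ consist of the first $\lceil1/\delta\rceil$ terms of the sequence that starts at $1$ and iterates $L\mapsto L^+$. The intervals $(L,L^+]$ are disjoint and $\E[p]\le1$. So some $L\in\mathcal L$ has $\E[p;\ L<p\le L^+]\le\delta$. Let $M$ consist of the options of $M^*$ with price at most $L$, and write $z_i=z_i(M)$.

Types with $p\le L$ pay the same in $M$, so $\E[p;\ p\le L]\le\rev(M)$. If $\max_it_i<H$, then $p\le S_H$. Hence
\[
\E[p;\ p>L^+,\ \max_it_i<H]\le\E[S_H^2]/L^+\le\delta.
\]
It remains to prove that $\E[p;\ \max_it_i\ge H]\le\sum_i(1-z_i)r_i+4\delta$. By Lemma~\ref{lem:pay}, the left side is at most
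\[
\sum_i\int q\Pr\big[t_i\ge\max\{H,q/(1+\delta)\}\big]\,d\nu_i(q)+\frac2\delta\,\E[X;\ \max_it_i\ge H].
\]

The range $q\le2Q$ contributes at most $2Q\sum_i\Pr[t_i\ge H]\le\delta$. For $q>2Q$, the integrand is at most $(1+\delta)r_i$. Since $u_{M^*}(2Qe_i)\ge2Qz_i-L$, this range has mass at most $1-z_i+L/(2Q)$. So it contributes at most $\sum_i(1-z_i)r_i+2\delta$.

For the last term, item $j$ contributes only if some $i\ne j$ has $t_i\ge\max\{t_j,H\}$. Lemmas~\ref{lem:local} and~\ref{lem:moments} give
\[
\E[X;\ \max_it_i\ge H]\le\sum_j\E\Big[\frac{\Lambda t_j}{\max\{t_j,H\}}\Big]=\frac{\Lambda\,\E[S_H]}H\le\frac{\delta^2}2.
\]
So the last term is at most $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:premium}]
Write $z_i=z_i(M)$, and let $I=\{i:r_i>0,\ z_i\le1-\delta\}$. For $i\in I$, choose $q_i\ge Q$ that attains $r_i$. Add the option $(e_i,p_i)$ with $p_i=(1-\delta)(1-z_i)q_i$. These prices are at least $\delta Q/2\ge L$, so no type pays less in $M^+$ than in $M$.

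Let $\mathcal E_i$ be the event that $t_i\ge q_i$ and $\sum_{j\ne i}t_j<\delta^2Q$. On this event, the new option for item $i$ gives utility
\[
t_i-p_i=z_it_i+(1-z_i)\big(t_i-(1-\delta)q_i\big)\ge z_it_i+\delta^2Q.
\]
Every other option gives at most $z_it_i+\sum_{j\ne i}t_j$, which is strictly less. So the buyer pays $p_i$ on $\mathcal E_i$, and these events are disjoint.

By Lemmas~\ref{lem:local} and~\ref{lem:moments}, $\Pr[\mathcal E_i]\ge\big(1-\Lambda/(\delta^2Q)\big)\Pr[t_i\ge q_i]\ge(1-\delta)\Pr[t_i\ge q_i]$. Also $\sum_{i\in I}\Pr[\mathcal E_i]\le1/Q$. Therefore
\[
\rev(M^+)-\rev(M)\ge\sum_{i\in I}\Pr[\mathcal E_i](p_i-L)\ge(1-\delta)^2\sum_{i\in I}(1-z_i)r_i-\frac LQ.
\]
The items outside $I$ contribute at most $\delta$ to $\sum_i(1-z_i)r_i$. Since $\sum_ir_i\le1$ and $L/Q\le\delta$, the lemma follows.
\end{proof}

\end{document}
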